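# Joule heating and optimal decay rates of the bipolar Vlasov–Poisson–Boltzmann system in a uniform electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-species hard-sphere Vlasov–Poisson–Boltzmann system in $\mathbb R^3$ under a constant applied electric field $E$. The field drives a current and heats the gas, so the solution does not approach an equilibrium. When $|E|$ is small compared with the initial temperature, we prove that the homogeneous solution obeys Ohm's law, that its temperature grows like $t^{2/3}$, and that it is asymptotically stable under small localized neutral perturbations. The perturbation and the self-consistent field decay in $L^2$ like $t^{-9/10}(\log t)^{-1/2}$. This rate is attained exactly when the perturbation has nonzero mass. It results from an electrothermal amplification of long waves whose wave vector is nearly parallel to $E$.

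**Key words.** Bipolar Vlasov–Poisson–Boltzmann system, Ohm's law, Joule heating, electrothermal instability, optimal time decay rates.

**2020 Mathematics Subject Classification.** 35Q20, 35B40, 76P05, 82C40.

## 1. Introduction

Consider two species of hard spheres with equal masses and opposite charges in a constant electric field $E\in\mathbb R^3$. Their distribution functions $F_\pm(t,x,v)$, with $x,v\in\mathbb R^3$, solve the bipolar Vlasov–Poisson–Boltzmann (bVPB) system

$$
\begin{gathered}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+\nabla_x\Phi)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
\Delta_x\Phi=\int_{\mathbb R^3}(F_+-F_-)\,dv,\qquad F_\pm|_{t=0}=F_{\pm,0}.
\end{gathered}\tag{1.1}
$$

Here $\nabla_x\Phi\in L^2(\mathbb R^3)$ is the self-consistent field, and

$$
Q(F,G)=\int_{\mathbb R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,\big(F(v')G(v_*')-F(v)G(v_*)\big)\,d\omega\,dv_*,
$$

with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$. The applied field pulls the two species in opposite directions, so no accelerated frame removes it. Collisions turn its work into heat.

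For $E=0$ the theory near a Maxwellian is well developed; see [6, 8, 9, 21]. Wang [20] and Li, Yang and Zhong [14] proved that the self-consistent field of the bipolar system decays exponentially, and [14] shows that the distributions decay at the optimal rate $t^{-3/4}$. Ohm's law has been derived in hydrodynamic limits [1, 11]. Small time-periodic forces in the one-species system are treated by Duan, Ni and Yang [5].

Less is known when the energy grows without bound. In the physics literature, homogeneous solutions of (1.1) arise in the colour conductivity problem, whose thermostatted moment equations can be solved for Maxwell molecules [15]. For homogeneous shear flows with hard potentials, the heating Maxwellians predicted by James, Nota and Velázquez [10] were constructed by Kepka [13] and by Duan and Liu [4]. Chang and Zhong [3] studied the sheared one-species system on the torus. The closest work with an applied field is that of He, Höfer, Ji and Winter [22]. They prove electron runaway for a Landau–Coulomb model on the torus, in a strong field and without a self-consistent field.

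To our knowledge, the large-time behaviour of (1.1) with $E\ne0$ has remained open. One would like to know whether Ohm's and Joule's laws hold for all time, and whether the heated state is stable. Stability is in doubt for a physical reason. The resistivity of a hard-sphere gas increases with temperature, so a hot layer lying across the current is heated faster than its surroundings. This is the electrothermal instability of current-carrying conductors [17], a case of the thermal instability analysed by Field [7]. In the whole space it acts on arbitrarily long waves, which heat conduction damps only slowly.

We answer both questions for fields that are small compared with the initial temperature. The instability is present, and some Fourier modes of the density grow like $t^{1/10}$. Heat conduction nevertheless prevails in $L^2$, and we determine the resulting rate.

The proof uses a velocity scaling of the type found in [4, 13, 22], an interaction functional in the manner of Kawashima [12], and Schonbek's Fourier splitting [18]. From [14] we take the sum-and-difference formulation and the corrected charge that exposes the damping of the field. In the scaled time $\tau$, the terms produced by the current have size $1/\tau$. They affect the decay exponent and must be computed exactly. We do so by reducing the low frequencies to a hypergeometric equation.

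Section 2 states the results. Section 3 analyses the linear system at low frequency, and Section 4 treats the nonlinear problem.

**Notations.** We write $M_T(v)=(2\pi T)^{-3/2}e^{-|v|^2/2T}$ and $M=M_1$. The inner product and norm of $L^2_v$ are $(\cdot,\cdot)$ and $|\cdot|$. We put $|f|_\nu=|\nu^{1/2}f|$, where $\nu(v)\simeq1+|v|$ is the collision frequency. The norm of $L^2_x$ or $L^2_{x,v}$ is $\|\cdot\|$, and $\|f\|_\nu=\|\nu^{1/2}f\|$. For functions of $(x,v)$, the spaces $L^p_x$ and $H^s_x$ have values in $L^2_v$. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Constants are absolute in Sections 3.1, 3.2 and 4.1. Elsewhere they may depend on $E$ and the initial temperature $T_0$, unless stated otherwise.

## 2. Main results

### 2.1 The homogeneous solution

Define

$$
\Gamma(f,g)=M^{-1/2}Q(\sqrt Mf,\sqrt Mg),\quad Lf=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M),\quad L_1f=\Gamma(f,\sqrt M).
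$$

Let $A=(A_1,A_2,A_3)$ be the solution of $-L_1A=v\sqrt M$ that is orthogonal to $\sqrt M$. The conductivity at unit temperature is $\sigma=(A_1,v_1\sqrt M)>0$. Given $T_0>0$, set

$$
T=T(t)=\big(T_0^{3/2}+\sigma|E|^2t\big)^{2/3}.\tag{2.1}
$$

This function solves Joule's law $\frac32\dot T=\sigma T^{-1/2}|E|^2$.

**Theorem 2.1.** *There is an absolute constant $\varepsilon_*>0$ with the following property. If $0<|E|\le\varepsilon_*T_0$, then (1.1) has a global nonnegative solution $\bar F_\pm(t,v)$ with $\Phi=0$ and $\bar F_\pm(0)=\frac12M_{T_0}$. It satisfies*

$$
\big|M_T^{-1/2}(\bar F_\pm-\tfrac12M_T)\big|\le C|E|/T,
$$

*and, as $t\to\infty$,*

$$
\frac13\int|v|^2(\bar F_++\bar F_-)\,dv=T\big(1+O(t^{-1})\big),\qquad
\int v(\bar F_+-\bar F_-)\,dv=\frac{\sigma}{\sqrt T}\big(E+O(t^{-2/3})\big).
$$

### 2.2 Stability and optimal decay

Put $R_\pm=F_\pm-\bar F_\pm$ and

$$
\|R\|_t^2=\sum_\pm\sum_{|\alpha|+|\gamma|\le2}T^{-|\gamma|}\big\|M_T^{-1/2}\partial_x^\alpha\partial_v^\gamma R_\pm\big\|^2,\qquad T=T(t).
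$$

**Theorem 2.2.** *Let $0<|E|\le\varepsilon_*T_0$. There is $\delta_0=\delta_0(E,T_0)>0$ such that the following holds. Assume that $F_{\pm,0}\ge0$, that $\iint(R_{+,0}-R_{-,0})\,dv\,dx=0$, and that*

$$
\delta:=\|R_0\|_0+\sum_\pm\int(1+|x|)\,\big|M_{T_0}^{-1/2}R_{\pm,0}(x,\cdot)\big|\,dx\le\delta_0 .
$$

*Then (1.1) has a unique global nonnegative solution, in the class described in Section 4, and*

$$
\|R(t)\|_t+\|\nabla_x\Phi(t)\|\le C\delta\,(1+t)^{-9/10}\big(\log(2+t)\big)^{-1/2}.\tag{2.2}
$$

The next theorem shows that this rate is optimal, and that the excess mass alone decides whether it is attained.

**Theorem 2.3.** *Under the assumptions of Theorem 2.2, let $\rho=\int(R_++R_-)\,dv$ and $m=\int\rho(0,x)\,dx$. There are constants $C_1,C_2>0$, depending only on $E$ and $T_0$, such that each of the three functions $X(t)=\|R(t)\|_t,\ \|\rho(t)\|,\ \|\nabla_x\Phi(t)\|$ satisfies*

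$$
C_1|m|\le\liminf_{t\to\infty}t^{9/10}(\log t)^{1/2}X(t)\le\limsup_{t\to\infty}t^{9/10}(\log t)^{1/2}X(t)\le C_2|m|.\tag{2.3}
$$

*Moreover,*

$$
\liminf_{t\to\infty}t^{-1/10}\|\hat\rho(t)\|_{L^\infty_\xi}\ge C_1|m|.\tag{2.4}
$$

**Remark 2.4.** For small $\delta'>0$, the data $F_{\pm,0}=\frac12(1+\delta'e^{-|x|^2})M_{T_0}$ satisfy the assumptions with $m\ne0$. They carry no charge anywhere, yet the field they generate decays only algebraically. Thus the exponential decay known for $E=0$ fails for every small $E\ne0$.

**Remark 2.5.** The mean free path is of order one, so the condition $|E|\le\varepsilon_*T_0$ says that a particle gains little energy between collisions, relative to its thermal energy. It allows any field at high temperature and any temperature in a weak field. We do not treat larger values of $|E|/T_0$.

### 2.3 Reformulation

Set

$$
e=\frac E{|E|},\quad\lambda=\frac1{|E|},\quad\varepsilon=\frac{|E|}T,\quad\tau=\frac3{4\sigma\varepsilon^2},\quad\beta=\frac1{4\tau}=\frac{\sigma\varepsilon^2}3 .
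$$

Let $\varepsilon_0,\tau_0$ be the values at $t=0$. We take $\varepsilon_*$ so small that $\tau_0\ge2$. By (2.1), $d\tau/dt=\sqrt T$ and $\tau\simeq(1+t)^{4/3}$. A prime denotes $d/d\tau$, so that $\varepsilon'=-2\beta\varepsilon$. Define $g=(g_1,g_2)$ by

$$
(F_++F_-,\,F_+-F_-)(t,x,v)=T^{-3/2}(\sqrt Mg)(\tau,x,v/\sqrt T),
$$

and keep the letter $v$ for the scaled velocity. With $\mathcal E=\lambda\nabla_x\Phi$, system (1.1) becomes

$$
\partial_\tau g+v\cdot\nabla_xg-\beta Sg-\varepsilon(e+\mathcal E)\cdot DJg=\mathbf\Gamma(g,g),\qquad\mathcal E=\lambda\nabla_x\Delta_x^{-1}(g_2,\sqrt M).\tag{2.5}
$$

Here

$$
D=\tfrac v2-\nabla_v,\quad Sf=M^{-1/2}\nabla_v\cdot(v\sqrt Mf),\quad Jg=(g_2,g_1),\quad\mathbf\Gamma(f,g)=(\Gamma(f_1,g_1),\Gamma(f_2,g_1)).
$$

Let $\mathcal Lf=(Lf_1,L_1f_2)$, and let $\mathbf P$ be the orthogonal projection onto its null space. With $\psi=\frac12(|v|^2-3)\sqrt M$, we write

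$$
\mathbf Pf=\big(\rho\sqrt M+u\cdot v\sqrt M+\theta\psi,\ n\sqrt M\big),\quad h=f-\mathbf Pf,\quad j=(f_2,v\sqrt M),\quad k=(f_2,A).
$$

Note that $|j|+|k|\lesssim|h|$. We use the following classical facts [2, 8, 19]. The operator $\mathcal L$ is self-adjoint, $\mathbf P(\mathbf\Gamma(f,g)+\mathbf\Gamma(g,f))=0$, and for some $\mu>0$,

$$
-(\mathcal Lf,f)\ge\mu|h|_\nu^2,\qquad|\nu^{-1/2}\Gamma(f,g)|\lesssim|f|_\nu|g|+|f||g|_\nu,\qquad|\nu^{-1}\Gamma(f,g)|\lesssim|f||g|.\tag{2.6}
$$

Since $Q$ commutes with translations, $D$ satisfies Leibniz's rule on $\Gamma$. Direct computation gives $D_iS=(S+1)D_i$ and $|f|_\nu\lesssim|f|+|Df|$. It also gives, for every real vector $y$,

$$
\operatorname{Re}(Sf,f)=\tfrac12\big((3-|v|^2)f,f\big)\le\tfrac32|f|^2,\qquad\operatorname{Re}(y\cdot DJf,f)=\operatorname{Re}(y\cdot vf_1,f_2).\tag{2.7}
$$

Put $\chi=(\sqrt M,0)$, $A_e=e\cdot A$, $\mathbf A=(0,A_e)$ and

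$$
\mathcal B=\mathcal L+\beta S+\varepsilon e\cdot DJ+\varepsilon\mathbf\Gamma(\mathbf A,\cdot).
$$

We write the homogeneous solution as $\bar g=\chi+\varepsilon\mathbf A+b$. Since $\mathcal L\mathbf A=-e\cdot DJ\chi$, it is determined by

$$
\begin{gathered}
b'=\mathcal Bb+\varepsilon^2r+\mathbf\Gamma(b,b),\qquad b(\tau_0)=-\varepsilon_0\mathbf A,\\
r=\big(\tfrac\sigma3S\sqrt M+e\cdot DA_e,\ \tfrac\sigma3\varepsilon(S+2)A_e\big).
\end{gathered}\tag{2.8}
$$

We have $\mathbf Pr=0$. The only moment that needs checking is $(r_1,|v|^2\sqrt M)=-2\sigma+2\sigma=0$, and this cancellation is the reason for the choice (2.1).

The perturbation $f=g-\bar g$ solves

$$
\partial_\tau f+v\cdot\nabla_xf=\mathcal Bf+\varepsilon\mathcal E\cdot DJ(\chi+\varepsilon\mathbf A)+G^b+G^f,\qquad\mathcal E=\lambda\nabla_x\Delta_x^{-1}n,\tag{2.9}
$$

where

$$
G^b=\mathbf\Gamma(b,f)+\mathbf\Gamma(f,b)+\varepsilon\mathcal E\cdot DJb,\qquad G^f=\mathbf\Gamma(f,f)+\varepsilon\mathcal E\cdot DJf.\tag{2.10}
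$$

## 3. Analysis of the linear system

In this section $\xi$ is fixed and we omit the hats. We consider

$$
f'+i\xi\cdot vf=\mathcal Bf+\varepsilon\mathcal E\cdot DJ(\chi+\varepsilon\mathbf A)+G,\qquad(G_1,\sqrt M)=(G_2,\sqrt M)=0.\tag{3.1}
$$

For $\xi\ne0$ we set $\omega=\xi/|\xi|$ and $\zeta=e\cdot\omega$. The Poisson equation then reads $\mathcal E=a\omega$ and $n=i|\xi|a/\lambda$, for a scalar $a$. We shall also use (3.1) with $\xi=0$ and $\mathcal E=0$.

### 3.1 Moment equations

The first lemma expresses that the conductivity is proportional to $T^{-1/2}$ and does not depend on the density or the bulk velocity.

**Lemma 3.1.** *The function $A$ is odd and belongs to the Schwartz class, and $(A_i,v_l\sqrt M)=\sigma\delta_{il}$. For $f_1=\rho\sqrt M+u\cdot v\sqrt M+\theta\psi$,*

$$
\big(e\cdot Df_1+\Gamma(A_e,f_1),A\big)=-\tfrac12\sigma\theta e.\tag{3.2}
$$

*Proof.* The symmetry statements follow from the invariance of $L_1$ under $O(3)$. For hard spheres $L_1=K_1-\nu$, where $K_1$ has the kernel [2]

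$$
k_1(v,v+y)=c|y|^{-1}\exp\Big(-\frac{|y|^2}8-\frac{(2v\cdot y+|y|^2)^2}{8|y|^2}\Big).
$$

At fixed $y$, all its $v$-derivatives are $O(|y|^{-1}e^{-|y|^2/8})$. Hence $K_1$ and its iterated commutators with $\nabla_v$ are bounded on each polynomially weighted $L^2$ space. The derivatives of $\nu$ are bounded as well. Difference quotients and (2.6) therefore give $\partial^\gamma A\in L^2$ for all $\gamma$. Each further use of the differentiated identity $\nu A=K_1A+v\sqrt M$ gains one power of $|v|$. So $A$ is a Schwartz function.

Next, the definition of $A$ says that $Q(\sqrt MA_e,M)=e\cdot\nabla M$. By scaling and translation, the functions

$$
M^*=\rho^*M_{T^*}(v-u^*),\qquad B^*=(T^*)^{-5/2}(\sqrt MA_e)\big((v-u^*)/\sqrt{T^*}\big)
$$

satisfy $Q(B^*,M^*)=e\cdot\nabla M^*$ and $\int vB^*dv=\sigma(T^*)^{-1/2}e$. Differentiate these identities at $(\rho^*,u^*,T^*)=(1,0,1)$ in the direction $(\rho,u,\theta)$. The derivative of $M^*$ is $\sqrt Mf_1$. That of $B^*$ is $\sqrt MB$, with $B=u\cdot DA_e-\frac\theta2(S+2)A_e$. We obtain

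$$
-L_1B=e\cdot Df_1+\Gamma(A_e,f_1),\qquad(B,v\sqrt M)=-\tfrac12\sigma\theta e .
$$

Pairing the first identity with $A$ proves (3.2). ∎

**Lemma 3.2.** *Let $f$ solve (3.1) with $\varepsilon\le\varepsilon_*$, and put $\tilde\theta=\theta+\frac23\varepsilon e\cdot k$. Then*

$$
\rho'+i\xi\cdot u=0,\qquad n'+i\xi\cdot j=0,\tag{3.3}
$$

$$
u'+i\xi(\rho+\theta)+\beta u=\varepsilon ne+O(|\xi||h|+|\mathbf PG|),\tag{3.4}
$$

$$
k'+j=\sigma\varepsilon(\mathcal E-\tfrac12\theta e)+O(\varepsilon|h|+|\xi||f_2|+|\nu^{-1}G_2|),\tag{3.5}
$$

$$
\tilde\theta'+\tfrac23i\xi\cdot u+\beta(2\rho+3\tilde\theta)-4\beta e\cdot\mathcal E=O\big((|\xi|+\varepsilon^2)|h|+\varepsilon|\xi||n|+|\mathbf PG|+\varepsilon|\nu^{-1}G_2|\big),\tag{3.6}
$$

$$
(|h|^2)'+\mu|h|_\nu^2\lesssim(\varepsilon+|\xi|)^2(|\mathbf Pf|^2+|\mathcal E|^2)+|\nu^{-1/2}G|^2.\tag{3.7}
$$

*Proof.* Equations (3.3) and (3.4) are the mass, charge and momentum moments of (3.1).

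For (3.5), pair the second component with $A$. Use $(L_1f_2,A)=-j$, the identity (3.2), and the fact that $(S\sqrt M,A)=0$ by parity.

Pairing the first component with $\frac23\psi$, and using $\frac23\sigma\varepsilon^2=2\beta$, gives

$$
\theta'+\tfrac23i\xi\cdot u+2\beta(\rho+\theta)=\tfrac23\varepsilon e\cdot j+2\beta e\cdot\mathcal E+O(|\xi||h|+|\mathbf PG|).
$$

Adding $\frac23\varepsilon e\cdot$(3.5) yields (3.6).

Finally, pair (3.1) with $h$ and take real parts. By (2.6) and (2.7), the terms quadratic in $h$ contribute at most $(-\mu+C\varepsilon)|h|^2_\nu$. The remaining terms are bounded by

$$
C\big[(\varepsilon+|\xi|)(|\mathbf Pf|+|\mathcal E|)+|\nu^{-1/2}G|\big]\,|h|_\nu .
$$

This gives (3.7). ∎

### 3.2 The reduced system

By (3.3) and (3.5), the amplitude $a$ relaxes to $\zeta\theta/2$ at the rate $\sigma\lambda\varepsilon$, which is much larger than $\beta$ for large $\tau$. Substituting this value in (3.6) and dropping the remainders leads to a system for $U=(\rho,u,\theta)$ in the variable $z=|\xi|\tau$:

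$$
\rho_z=-i\omega\cdot u,\qquad u_z=-i\omega(\rho+\theta)-\frac u{4z},\qquad\theta_z=-\frac23i\omega\cdot u-\frac{2\rho+q\theta}{4z}.\tag{3.8}
$$

Here $q=3-2\zeta^2\in[1,3]$. Let $\Psi(z,z_1)$ be the solution operator of (3.8), and put

$$
\kappa=\kappa(\zeta)=\tfrac3{20}(2\zeta^2-1),\qquad\kappa_+=\max(\kappa,0).
$$

**Lemma 3.3.** *The following statements hold uniformly in $\omega$.*

1. *For $0<z_1\le z$, we have $|\Psi(z,z_1)|\lesssim\big((1+z)/(1+z_1)\big)^{\kappa_+}$.*
2. *System (3.8) has a solution $V$, analytic at $z=0$, with $V(0)=(1,0,-2/q)$. For $0<z_1\le z\le1$ and $U=(\rho,u,\theta)$,*
$$
\Psi(z,z_1)U=\rho V(z)+O\big(z+(z_1/z)^{1/4}\big)|U|.
$$
3. *There are $\zeta_0\in(0,1)$, $z_0\ge1$ and $c_0>0$ such that, for $\zeta\ge\zeta_0$ and $z\ge z_0$, we have $\kappa>0$ and the $\rho$- and $\theta$-components of $V(z)$ have modulus at least $c_0z^\kappa$.*

*Proof.* The part of $u$ orthogonal to $\omega$ is proportional to $z^{-1/4}$. With $y=i\omega\cdot u$, the remaining unknowns $(\rho,y,\theta)$ solve a real system with matrix $\mathcal A_0+\mathcal A_1/(4z)$, where

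$$
\mathcal A_0=\begin{pmatrix}0&-1&0\\1&0&1\\0&-\frac23&0\end{pmatrix},\qquad
\mathcal A_1=\begin{pmatrix}0&0&0\\0&-1&0\\-2&0&-q\end{pmatrix}.
$$

*Small $z$.* In the variables $(\rho,y,\theta+2\rho/q)$, the matrix $\mathcal A_1$ is $\operatorname{diag}(0,-1,-q)$. The Frobenius method gives $V$, which depends continuously on $\zeta$. Treating $\mathcal A_0$ as a bounded perturbation in Duhamel's formula proves statement 2, and statement 1 on bounded intervals.

*Large $z$.* The eigenvalues of $\mathcal A_0$ are $0$ and $\pm i\sqrt{5/3}$. Its right and left null vectors are $(1,0,-1)$ and $(\frac25,0,-\frac35)$. In an eigenbasis of $\mathcal A_0$, the diagonal entry of $\mathcal A_1/4$ for the eigenvalue $0$ is therefore $\frac3{20}(2-q)=\kappa$. The other two diagonal entries are complex conjugate. Computing the trace shows that their real part is $-\frac{1+q}8-\frac\kappa2<0$.

The eigenvalues of $\mathcal A_0$ are distinct. Hence a change of unknowns $I+\mathcal A_2/z$, with $\mathcal A_2$ bounded in $\zeta$, removes the off-diagonal terms of order $1/z$ and leaves a remainder $O(z^{-2})$. Gronwall's inequality completes the proof of statement 1.

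Suppose now that $\kappa\ge1/10$. In the new unknowns, the two oscillating components of $V$ are bounded, and $z^{-\kappa}$ times the third component has derivative $O(z^{-2})$. Thus

$$
z^{-\kappa}V(z)\to\ell(\zeta)(1,0,-1)
$$

uniformly in this range of $\zeta$, and $\ell$ is continuous. For statement 3 it remains to prove that $\ell(1)\ne0$.

Eliminating $y$ and $\theta$ gives, with $\vartheta=z\,d/dz$,

$$
\vartheta\big(\vartheta-\tfrac34\big)\big(\vartheta+\tfrac q4-2\big)\rho+\tfrac53z^2(\vartheta-\kappa)\rho=0 .
$$

For $V$ we have $\rho(0)=1$ and $\rho_z(0)=0$. Comparing Taylor coefficients gives

$$
\rho(z)={}_1F_2\big(-\tfrac\kappa2;\tfrac58,\tfrac q8;-\tfrac5{12}z^2\big).
$$

In the next two formulas $\Gamma$ is Euler's function. As $s\to+\infty$, one has [16, §16.11(ii)]

$$
{}_1F_2(a_1;b_1,b_2;-s)=\frac{\Gamma(b_1)\Gamma(b_2)}{\Gamma(b_1-a_1)\Gamma(b_2-a_1)}\,s^{-a_1}+O\big(s^{-a_1-1}+s^{(a_1-b_1-b_2+1/2)/2}\big).
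$$

For $\zeta=1$ the parameters are $(a_1,b_1,b_2)=(-\frac3{40},\frac58,\frac18)$. Hence

$$
\ell(1)=\Big(\frac5{12}\Big)^{3/40}\frac{\Gamma(5/8)\Gamma(1/8)}{\Gamma(7/10)\Gamma(1/5)}>0.\qquad∎
$$

### 3.3 Estimates at low frequency

We now justify the reduction in the region $|\xi|^2\tau\le R^2$, where $R\ge1$ is any fixed number. From here on we write

$$
U=(\rho,u,\tilde\theta),\qquad d=a-\tfrac12\zeta\theta,\qquad Y=|f|+|a|,\qquad p(\tau)=(1+|\xi|\tau)^{\kappa_+}.
$$

**Proposition 3.4.** *Fix $R\ge1$, and suppose that $|b|+|Db|\lesssim\varepsilon^{3/2}$ for large $\tau$. There are $\tau_*$, $C$ and $c>0$ with the following property. Let $\xi\ne0$, and let $f$ solve (3.1) on an interval $[\tau_1,\tau_2]\subset[\tau_*,R^2|\xi|^{-2}]$ with $G=G^b+G^f$. Here $G^b$ is given by (2.10), and $G^f$ is any source satisfying*

$$
|\nu^{-1}G^f|+\varepsilon^{-1}|\mathbf PG^f|+\Big(\int_{\max(\tau-1,\tau_1)}^\tau|\nu^{-1/2}G^f|^2ds\Big)^{1/2}\le K\tau^{-5/4}.\tag{3.9}
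$$

*Put $B=Y(\tau_1)+K\tau_1^{-1/2}$ and $\Theta(\tau)=e^{-c(\sqrt\tau-\sqrt{\tau_1})}$. Then, on $[\tau_1,\tau_2]$,*

$$
Y\le CBp,\tag{3.10}
$$

$$
|h|+|d|\le CBp\,\big(\Theta+|\xi|\sqrt\tau+\tau^{-1/4}\big),\tag{3.11}
$$

$$
\big|U(\tau)-\Psi(|\xi|\tau,|\xi|\tau_1)U(\tau_1)\big|\le CBp\,\big(|\xi|\sqrt\tau+\tau_1^{-1/4}\big).\tag{3.12}
$$

*Proof.* On this interval $\varepsilon\simeq\tau^{-1/2}$, $|\xi|\lesssim\varepsilon$ and $|n|\lesssim\varepsilon|a|$. Also $K\tau^{-5/4}\lesssim\varepsilon^{3/2}B$. By (2.6),

$$
|\nu^{-1/2}G^b|\lesssim\varepsilon^{3/2}(|h|_\nu+Y),\qquad|\nu^{-1}G^b|+\varepsilon^{-1}|\mathbf PG^b|\lesssim\varepsilon^{3/2}Y .
$$

Define the nondecreasing functions

$$
\bar Y(\tau)=B+\sup_{[\tau_1,\tau]}Y/p,\qquad\bar U(\tau)=B+\sup_{[\tau_1,\tau]}|U|/p .
$$

We shall use that $p$ is nondecreasing, and that for every real $l$,

$$
\int_{\tau_1}^\tau e^{-c(\sqrt\tau-\sqrt s)}s^{-l}\,ds\lesssim\tau^{1/2-l}.
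$$

*Step 1: the microscopic part.* For large $\tau_*$, (3.7) gives

$$
(|h|^2)'+\tfrac\mu2|h|^2\lesssim\varepsilon^2Y^2+|\nu^{-1/2}G^f|^2 .
$$

Integrate this, summing (3.9) over unit intervals. If $c$ is small, we get

$$
|h|\lesssim\Theta^2B+\varepsilon p\bar Y.\tag{3.13}
$$

*Step 2: the field.* Let $\tilde d=a-\lambda\omega\cdot k-\frac12\zeta\tilde\theta$, so that $\tilde d=d+O(|h|)$. By (3.3), $a'=-\lambda\omega\cdot j$. Together with (3.5) and (3.6), this gives

$$
\tilde d'+\sigma\lambda\varepsilon\tilde d=O\big(|\xi||U|+\varepsilon|h|+\varepsilon^{3/2}(Y+B)\big).
$$

Choose $c$ so small that also $\exp(-\sigma\lambda\int_s^\tau\varepsilon)\le\Theta(\tau)/\Theta(s)$. Integration and (3.13) yield

$$
|h|+|d|\lesssim\Theta B+p\,\big(|\xi|\sqrt\tau\,\bar U+\tau^{-1/4}\bar Y\big).\tag{3.14}
$$

Now $Y\lesssim|U|+|h|+|d|$ and $|\xi|\sqrt\tau\le R$. For large $\tau_*$, the last term of (3.14) can be absorbed, and we find $\bar Y\lesssim\bar U$.

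*Step 3: the fluid variables.* We have $4\beta e\cdot\mathcal E=2\beta\zeta^2\theta+4\beta\zeta d$. By (3.3), (3.4) and (3.6), $U$ solves (3.8), written in the variable $\tau$, with an additional source $\mathcal R$ that satisfies

$$
|\mathcal R|\lesssim(|\xi|+\varepsilon^2)|h|+\varepsilon^2|d|+(\varepsilon|\xi|+\varepsilon^{5/2})(Y+B).
$$

Use (3.13) for $h$ and (3.14) for $d$. Then $|\mathcal R|\lesssim p\,\bar U\varrho$, where

$$
\varrho=|\xi|\tau^{-1/2}+\tau^{-5/4}+(|\xi|+\tau^{-1})\Theta,\qquad\int_{\tau_1}^\tau\varrho\,ds\lesssim|\xi|\sqrt\tau+\tau_1^{-1/4}\lesssim1 .
$$

Duhamel's formula and Lemma 3.3(1) give $\bar U(\tau)\lesssim B+\int_{\tau_1}^\tau\varrho\,\bar U\,ds$. By Gronwall's inequality, $\bar U\lesssim B$. This proves (3.10). Estimate (3.11) now follows from (3.14), and (3.12) from Duhamel's formula. ∎

## 4. The nonlinear problem

Put $Z=\varepsilon D$. Below, $\partial$ ranges over the operators $\partial_x^\alpha Z^\gamma$ with $|\alpha|+|\gamma|\le2$, and $\partial=1$ denotes the identity. Define

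$$
\|f\|_*^2=\sum_\partial\|\partial f\|^2,\qquad W=\|f\|_*^2+\|\mathcal E\|^2,\qquad\mathscr D=\sum_\partial\|(I-\mathbf P)\partial f\|_\nu^2+\|\nabla_x\mathbf Pf\|_{H^1_x}^2 .
$$

In the original variables $Z$ corresponds to $-|E|T^{-1/2}\nabla_v$, so $\|f\|_*\simeq\|R\|_t$. We consider solutions for which $W$ is continuous and $\mathscr D$ is locally integrable in time.

Local existence, uniqueness and nonnegativity for small data, for both (2.8) and (2.9), follow from the usual iteration [8, 9]. In it one freezes the field, the collision frequency and the gain term. The two additional linear terms are covered by (2.7): the quadratic form of $\beta S$ is bounded above, and that of $\varepsilon e\cdot DJ$ is absorbed by the collision frequency because $\varepsilon\le\varepsilon_*$. It therefore suffices to prove a priori estimates.

### 4.1 The homogeneous solution

*Proof of Theorem 2.1.* Equation (2.8) is (3.1) with $\xi=0$, $\mathcal E=0$ and $G=\varepsilon^2r+\mathbf\Gamma(b,b)$. In this proof $\theta$, $h$ and $k$ refer to $b$. Since $\mathbf PG=0$, (3.3) and (3.4) give $\mathbf Pb=(\theta\psi,0)$.

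Let $X^2=\sum_{|\gamma|\le3}c_{|\gamma|}|D^\gamma b|^2$, with positive weights chosen below, and let $X_\nu$ be the same sum with $|\cdot|_\nu$. We assume a priori that $|\theta|\le\varepsilon^{3/2}$ and $X\le\varepsilon_*^{1/2}$.

Apply $D^\gamma$ to (2.8) and pair with $D^\gamma b$. By Leibniz's rule, (2.6) and (2.7),

$$
(|D^\gamma b|^2)'+c|D^\gamma b|_\nu^2\lesssim\theta^2+\sum_{\gamma'<\gamma}|D^{\gamma'}b|_\nu^2+(\varepsilon+X)X_\nu^2+\varepsilon^4 .
$$

Here we used $|\mathbf PD^\gamma b|\lesssim|b|$ for $\gamma\ne0$. Choose $c_0\gg c_1\gg c_2\gg c_3$, and then $\varepsilon_*$ small. Summing gives $(X^2)'+cX^2\lesssim\varepsilon^3$, and therefore

$$
\sum_{|\gamma|\le3}|D^\gamma b|\lesssim\varepsilon_0e^{-c(\tau-\tau_0)}+\varepsilon^{3/2}\lesssim\varepsilon.\tag{4.1}
$$

In particular $|\nu^{-1/2}G|\lesssim\varepsilon^2$, and (3.7) gives

$$
|h|\lesssim\varepsilon_0e^{-c(\tau-\tau_0)}+\varepsilon^2.\tag{4.2}
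$$

Since $r_2=O(\varepsilon)$, we have $|\nu^{-1}G_2|\lesssim\varepsilon^3+X^2$. Equation (3.6) becomes

$$
\Big|\tilde\theta'+\frac3{4\tau}\tilde\theta\Big|\lesssim\varepsilon_0^3e^{-c(\tau-\tau_0)}+\tau^{-2},\qquad|\tilde\theta(\tau_0)|\lesssim\varepsilon_0^2 .
$$

Multiplying by $\tau^{3/4}$ and integrating gives $|\tilde\theta|\lesssim\tau_0^{-1/4}\tau^{-3/4}$. With (4.2), we conclude that $|\theta|\lesssim\varepsilon_0^{1/2}\varepsilon^{3/2}$.

For small $\varepsilon_*$, both a priori assumptions are strictly improved. So the solution is global and satisfies (4.1) and (4.2), and the first estimate of the theorem follows. The temperature equals $T(1+\theta)$, and the current equals $\sqrt T(\sigma\varepsilon e+O(|h|))$. Since $\varepsilon\simeq t^{-2/3}$ for large $t$, the two asymptotic formulas follow. ∎

For $\tau\ge2\tau_0$, the left side of (4.1) is $O(\varepsilon^{3/2})$. This is the hypothesis on $b$ in Proposition 3.4.

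### 4.2 Energy estimates

Put $\bar f=\varepsilon\mathbf A+b$. Equation (2.9) can be written as

$$
\partial_\tau f+v\cdot\nabla_xf-\mathcal Lf-\beta Sf-\varepsilon(e+\mathcal E)\cdot DJf=\varepsilon\mathcal E\cdot DJ(\chi+\bar f)+\mathcal C,\tag{4.3}
$$

where $\mathcal C=\mathbf\Gamma(\bar f,f)+\mathbf\Gamma(f,\bar f)+\mathbf\Gamma(f,f)$ and $\mathbf P\mathcal C=0$. By (4.1), $\sum_{|\gamma|\le3}|D^\gamma\bar f|\le C\varepsilon$ with an absolute constant.

**Lemma 4.1.** *There are $\delta_1>0$ and a functional $\mathcal F_0\simeq\|f\|_*^2$ such that, as long as $W\le\delta_1^2$,*

$$
\mathcal F_0'+c\,\mathscr D\le C\varepsilon^2W.\tag{4.4}
$$

*Proof.* In this proof $C$ is absolute and $C_E$ may depend on $E$. Put $\Sigma=\mathscr D+\varepsilon^2W$. Since $\mathbf PZ=O(\varepsilon)$ on $L^2_v$,

$$
\|\partial f\|_\nu^2\le C\Sigma\quad(\partial\ne1),\qquad\|f\|_\nu^2\le C(\mathscr D+W),\qquad\|\mathcal E\|_{H^3}^2\le C_EW .
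$$

Apply $\partial$ to (4.3) and pair with $\partial f$. The operator $\mathcal L$ gives the dissipation $\mu\|(I-\mathbf P)\partial f\|_\nu^2$. We estimate the other terms in turn.

(a) We have $Z^\gamma(\partial_\tau-\beta S)=(\partial_\tau-\beta S+|\gamma|\beta)Z^\gamma$. By (2.7), the terms containing $\beta$ contribute at most $C\varepsilon^2W$.

(b) The commutators of $Z^\gamma$ with $v\cdot\nabla_x$ and with $\mathcal L$ carry a factor $\varepsilon$. So do the terms of $\mathcal C$ that contain $\bar f$. Altogether they contribute at most $C\varepsilon(\mathscr D+W)^{1/2}\Sigma^{1/2}$. For $\partial=1$ there are no commutators, and $\mathcal C$ pairs only with $h$.

(c) By (2.7), the applied field contributes $\varepsilon\int(e\cdot v\,\partial f_1,\partial f_2)\,dx$. This obeys the bound in (b), except for its purely macroscopic part when $\partial=1$. By the Poisson equation, that part is

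$$
\varepsilon\int n\,e\cdot u\,dx=-\frac\varepsilon\lambda\int\mathcal E\cdot\nabla_x(e\cdot u)\,dx\le C_E\varepsilon W^{1/2}\Sigma^{1/2}.
$$

(d) The term $\varepsilon\mathcal E\cdot DJ(\chi+\bar f)$ also contributes at most $C_E\varepsilon W^{1/2}\Sigma^{1/2}$. For $\partial=1$ we use $\mathbf PDJ\chi=0$ and $|D\bar f|\le C\varepsilon$.

(e) Consider $\varepsilon\mathcal E\cdot DJf=\mathcal E\cdot ZJf$. When no derivative falls on $\mathcal E$, (2.7) gives $\varepsilon\int\mathcal E\cdot(v\,\partial f_1,\partial f_2)\,dx$. For $\partial\ne1$ this is at most $C\|\mathcal E\|_{L^\infty}\Sigma$. For $\partial=1$ it is at most

$$
C\varepsilon\|\mathcal E\|_{L^\infty}\|h\|_\nu^2+C\varepsilon\|\mathcal E\|\,\|\mathbf Pf\|_{L^3_x}\|\mathbf Pf\|_{L^6_x}.
$$

In the remaining terms $f$ carries one or two derivatives. We place $\nabla\mathcal E$ in $L^\infty$, or else both $\nabla^2\mathcal E$ and $Zf$ in $L^4_x$. All these contributions are at most $C_EW^{1/2}\Sigma$.

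(f) For $\partial=1$, the term $\mathbf\Gamma(f,f)$ contributes at most $C\|f\|_{L^3_x}\|\nu^{1/2}f\|_{L^6_x}\|h\|_\nu$. For $\partial\ne1$, use Leibniz's rule and (2.6). An undifferentiated factor is placed in $L^\infty_x$ by the inequality $\|\cdot\|_{L^\infty_x}\le C\|\nabla_x\cdot\|_{H^1_x}$. Two once-differentiated factors are placed in $L^4_x$. The total is at most $CW^{1/2}\Sigma$.

Hence, for $W\le1$ and every $\eta>0$,

$$
\tfrac12(\|f\|_*^2)'+\mu\sum_\partial\|(I-\mathbf P)\partial f\|_\nu^2\le(C\varepsilon+\eta+C_EW^{1/2})\mathscr D+C_{E,\eta}\,\varepsilon^2W.\tag{4.5}
$$

It remains to recover the macroscopic dissipation, for which we follow [6, 12]. Write (4.3) as $\partial_\tau f+v\cdot\nabla_xf=\mathcal Lf+H$. Introduce the microscopic moments

$$
\mathsf p=\big(f_1,(v\otimes v-\tfrac13|v|^2I)\sqrt M\big),\qquad\mathsf q=\big(f_1,\tfrac12(|v|^2-5)v\sqrt M\big).
$$

The following relations hold up to terms bounded in $L^2_x$ by $\|h\|_{H^1_x}$ and by the $L^2_x$ norms of finitely many Hermite moments of $H$:

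$$
\begin{gathered}
\partial_\tau\rho=-\operatorname{div}u,\qquad\partial_\tau u=-\nabla(\rho+\theta),\qquad\partial_\tau\theta=-\tfrac23\operatorname{div}u,\qquad\partial_\tau n=0,\\
\partial_\tau\mathsf p=-\nabla u-\nabla u^{\mathsf T}+\tfrac23(\operatorname{div}u)I,\qquad\partial_\tau\mathsf q=-\tfrac52\nabla\theta,\qquad\partial_\tau j=-\nabla n .
\end{gathered}
$$

For a large absolute constant $C_0$, set

$$
\mathcal I=\sum_{|\alpha|\le1}\int\Big[C_0\big(\partial_x^\alpha\mathsf p:\nabla\partial_x^\alpha u+\partial_x^\alpha\mathsf q\cdot\nabla\partial_x^\alpha\theta+\partial_x^\alpha j\cdot\nabla\partial_x^\alpha n\big)+\partial_x^\alpha u\cdot\nabla\partial_x^\alpha\rho\Big]dx .
$$

Then $|\mathcal I|\le C\|f\|_*^2$. The Hermite moments of $H$ have $H^1_x$ norm at most $C_E\varepsilon W^{1/2}+CW^{1/2}\mathscr D^{1/2}$. Differentiating $\mathcal I$, integrating by parts and using Young's inequality, we get

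$$
\mathcal I'+c\|\nabla_x\mathbf Pf\|_{H^1_x}^2\le C\|h\|_{H^2_x}^2+C_E\varepsilon^2W+CW\mathscr D .
$$

Add a small absolute multiple of this inequality to (4.5). Choosing $\eta$ and $\varepsilon_*$ absolutely small, and then $\delta_1$ small depending on $E$, proves (4.4). ∎

The next lemma supplies the damping of the field. Let $\Pi=\nabla\Delta^{-1}\operatorname{div}$ and $\tilde{\mathcal E}=\mathcal E-\lambda\Pi k$. Then $W\simeq\|f\|_*^2+\|\tilde{\mathcal E}\|^2$.

**Lemma 4.2.** *If $\delta_1$ is small enough, then as long as $W\le\delta_1^2$,*

$$
(\|\tilde{\mathcal E}\|^2)'+c\,\varepsilon\|\tilde{\mathcal E}\|^2\le C\varepsilon\|f\|^2+C\mathscr D.\tag{4.6}
$$

*Proof.* Charge conservation gives $\partial_\tau\tilde{\mathcal E}=-\lambda\Pi(\partial_\tau k+j)$. Pairing the second component of (4.3) with $A$ gives

$$
\partial_\tau k+j=\sigma\varepsilon\mathcal E-\sigma\nabla n-(v\cdot\nabla_xh_2,A)+(\Gamma(f_2,f_1),A)+\mathcal R,
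$$

where $|\mathcal R|\le C\varepsilon|f|+C\varepsilon(\varepsilon+|f|)|\mathcal E|$ with an absolute constant.

Now pair with $-\lambda\tilde{\mathcal E}$, which is a gradient and has divergence $\lambda(n-\operatorname{div}k)$. The first two terms give at most

$$
-\tfrac12\sigma\lambda\varepsilon\|\tilde{\mathcal E}\|^2-\tfrac12\sigma\lambda^2\|n\|^2+C\mathscr D .
$$

Since $\|\nabla\tilde{\mathcal E}\|\lesssim\|n\|+\mathscr D^{1/2}$, the third and fourth terms are bounded by

$$
C\|\nabla\tilde{\mathcal E}\|\big(\|h\|+\|f_2\|\,\|f_1\|_{L^3_x}\big)\lesssim(\|n\|+\mathscr D^{1/2})(\mathscr D^{1/2}+\delta_1\|n\|).
$$

These terms and the contribution of $\mathcal R$ are absorbed by Young's inequality, since $\varepsilon_*$ and $\delta_1$ are small. ∎

### 4.3 Convergence rates

Put $\Lambda(\tau)=\tau^{-27/40}(\log\tau)^{-1/2}$. In the original time, $\Lambda\simeq(1+t)^{-9/10}(\log(2+t))^{-1/2}$. We first show that the decay is governed by the region studied in Section 3.3.

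**Lemma 4.3.** *There are $R\ge1$ and $\tau_*$ with the following property. Suppose that on an interval $[\tau_1,\tau_2]\subset[\tau_*,\infty)$ we have $W\le\delta_1^2$ and*

$$
I(\tau):=\int_{|\xi|^2\tau\le R^2}|\hat f|^2\,d\xi\le B^2\Lambda(\tau)^2 .
$$

*Then, on the same interval,*

$$
W(\tau)+\tau^{-2}\int_{\tau_1}^\tau s^2\mathscr D\,ds\le C(\tau_1/\tau)^2W(\tau_1)+CB^2\Lambda(\tau)^2.\tag{4.7}
$$

*Proof.* Let $\mathcal F=\mathcal F_0+K_0\varepsilon\|\tilde{\mathcal E}\|^2$, with $K_0$ large. Since $\varepsilon'<0$ and $\varepsilon\to0$, (4.4) and (4.6) give, for large $\tau$,

$$
\mathcal F'+c\,\mathscr D+\varepsilon^2\|\tilde{\mathcal E}\|^2\lesssim\tau^{-1}\|f\|_*^2 .
$$

For large $\tau$ we also have $2K_0/\tau\le\varepsilon$ and

$$
\|f\|_*^2\lesssim\mathscr D+\|\mathbf Pf\|^2\lesssim(1+\tau R^{-2})\mathscr D+I .
$$

Choose $R$ large, and then $\tau_*$ large. We obtain

$$
\mathcal F'+\frac2\tau\mathcal F+c\,\mathscr D\lesssim\frac I\tau .
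$$

Multiplying by $\tau^2$ and integrating proves (4.7) with $\mathcal F(\tau)$ in place of $W(\tau)$. Finally, (4.6) gives

$$
\|\tilde{\mathcal E}(\tau)\|^2\lesssim e^{-c(\sqrt\tau-\sqrt{\tau_1})}W(\tau_1)+\int_{\tau_1}^\tau e^{-c(\sqrt\tau-\sqrt s)}(\varepsilon\mathcal F+\mathscr D)\,ds .
$$

Insert the bounds just obtained, and use $e^{-c(\sqrt\tau-\sqrt s)}\lesssim(s/\tau)^2$ in the terms containing $W(\tau_1)$ and $\mathscr D$. This completes the proof. ∎

We fix this $R$, and enlarge $\tau_*$ so that Proposition 3.4 applies. Since $\kappa(\zeta)=\frac3{20}-\frac3{10}(1-\zeta^2)$,

$$
\int_{|\xi|^2\tau\le R^2}p^2\,d\xi\lesssim\tau^{-3/2}\int_{-1}^1\tau^{\kappa_+(\zeta)}\,d\zeta\lesssim\frac{\tau^{-3/2+3/20}}{\log\tau}=\Lambda^2.\tag{4.8}
$$

*Proof of Theorem 2.2.* The assumptions give $W(\tau_0)\lesssim\delta^2$. Neutrality and the weight $1+|x|$ give $|\hat n(\tau_0,\xi)|\lesssim\delta|\xi|$. Hence $Y(\tau_0,\xi)\lesssim\delta$ for all $\xi\ne0$.

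Bounding the Fourier transform by the $L^1_x$ norm and using (2.6), we have, uniformly in $\xi$,

$$
|\nu^{-1}\widehat{G^f}|+\varepsilon^{-1}|\mathbf P\widehat{G^f}|\lesssim W,\qquad|\nu^{-1/2}\widehat{G^f}|^2\lesssim W(W+\mathscr D).\tag{4.9}
$$

Consider first the fixed interval $[\tau_0,\tau_*]$. Adding a small multiple of (4.6) to (4.4) and applying Gronwall's inequality, we see that for small $\delta$ the solution exists on this interval, with

$$
\sup_{[\tau_0,\tau_*]}W+\int_{\tau_0}^{\tau_*}\mathscr D\,d\tau\lesssim\delta^2 .
$$

Pair the Fourier transform of (4.3) with $\hat f$, and use (2.6), (2.7) and $a'=-\lambda\omega\cdot\hat j$. This gives

$$
(|\hat f|^2+|a|^2)'\lesssim|\hat f|^2+|a|^2+|\nu^{-1/2}\widehat{G^f}|^2 .
$$

By (4.9), $Y(\tau,\xi)\lesssim\delta$ on $[\tau_0,\tau_*]$.

For $\tau\ge\tau_*$, assume a priori that

$$
W(\tau)+\tau^{-2}\int_{\tau_*}^\tau s^2\mathscr D\,ds\le\delta\,\tau^{-5/4}.\tag{4.10}
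$$

By (4.9), condition (3.9) then holds with $K=C\delta$. Proposition 3.4 with $\tau_1=\tau_*$ gives

$$
Y(\tau,\xi)\lesssim\delta\,p(\tau)\qquad\text{whenever }|\xi|^2\tau\le R^2.\tag{4.11}
$$

By (4.8) and Lemma 4.3, the left side of (4.10) is at most $C\delta^2\Lambda^2$. Since $\Lambda^2\lesssim\tau^{-27/20}\le\tau^{-5/4}$, this strictly improves (4.10) for small $\delta$. The solution is therefore global and satisfies $W\lesssim\delta^2\Lambda^2$, which is (2.2). ∎

*Proof of Theorem 2.3.* We omit the hats. In the first part of the proof, $o(1)$ denotes quantities that tend to zero as $\xi\to0$, uniformly in $\omega$ and $\tau$. Put $\tau_1=|\xi|^{-1/4}$ and $\tau_2=|\xi|^{-1/2}$.

By (3.3) and (4.11),

$$
\rho(\tau_1,\xi)=\rho(\tau_0,\xi)+O(|\xi|\tau_1)=m+o(1).
$$

Apply Proposition 3.4 on $[\tau_1,\tau_2]$, where $B$ and $p$ are bounded. Together with Lemma 3.3(2), it gives

$$
U(\tau_2)=mV(|\xi|\tau_2)+o(1),\qquad|h(\tau_2)|+|d(\tau_2)|=o(1).
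$$

Thus, at time $\tau_2$, only the mass matters to leading order, and $Y(\tau_2)\le C|m|+o(1)$.

Now apply Proposition 3.4 again, starting from $\tau_2$. This time $B\le C|m|+o(1)$. With Lemma 3.3(1), we obtain

$$
Y\le(C|m|+o(1))\,p\qquad\text{for }|\xi|^{-1/2}\le\tau\le R^2|\xi|^{-2},\tag{4.12}
$$

$$
|U-mV(|\xi|\tau)|+|h|+|d|\le\big(C|m||\xi|\sqrt\tau+o(1)\big)\,p\qquad\text{for }|\xi|^{-1}\le\tau\le R^2|\xi|^{-2}.\tag{4.13}
$$

*Upper bound.* By (4.11), the frequencies $|\xi|\le\tau^{-2}$ contribute $O(\tau^{-6})$ to $I(\tau)$. For the others we use (4.12) and (4.8). Hence

$$
\limsup_{\tau\to\infty}I/\Lambda^2\le Cm^2 .
$$

Lemma 4.3, started at a sufficiently late time, gives $\limsup_{\tau\to\infty}W/\Lambda^2\le Cm^2$. This is the upper bound in (2.3).

*Lower bound.* We may assume $m\ne0$. For $r_0\in(0,1)$, consider

$$
\Omega_\tau=\{\xi:\ r_0/2\le|\xi|\sqrt\tau\le r_0,\ \zeta\ge\zeta_0\}.
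$$

On this set $z=|\xi|\tau\simeq\sqrt\tau$, and $p\le2z^\kappa$ for large $\tau$. Choose $r_0$ so that $Cr_0$ in (4.13) is small compared with $c_0\zeta_0$, where $c_0$ and $\zeta_0$ come from Lemma 3.3(3). This choice does not depend on the solution.

Since $a=\frac12\zeta\tilde\theta+d+O(|h|)$, Lemma 3.3(3) and (4.13) give, for large $\tau$,

$$
\min(|\rho|,|a|)\ge c|m|\,\tau^{\kappa(\zeta)/2}\qquad\text{on }\Omega_\tau.\tag{4.14}
$$

By Plancherel's theorem, the squared $L^2_x$ norms of the density perturbation and of $\mathcal E$ are both at least

$$
c\,m^2\tau^{-3/2}\int_{\zeta_0}^1\tau^{\kappa(\zeta)}\,d\zeta\ge c\,m^2\Lambda^2 .
$$

As $\|\rho(t)\|\lesssim\|R(t)\|_t$, this proves the three lower bounds in (2.3). Finally, (4.14) with $1-\zeta\le1/\log\tau$ gives $\|\hat\rho\|_{L^\infty_\xi}\ge c|m|\tau^{3/40}$. Since $\tau\simeq t^{4/3}$, this is (2.4). ∎
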